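\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kF}{\mathfrak{F}}
\newcommand{\kX}{\mathfrak{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\su}{\mathsf{u}}
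\newcommand{\sv}{\mathsf{v}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sumN}{\sideset{}{^*}\sum}

\title[Distinct zeros of automorphic $L$-functions]{Distinct zeros of automorphic $L$-functions whose degrees differ by two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ and $\pi'$ be unitary cuspidal automorphic representations of $\GL(d+2)$ and $\GL(d)$ over $\Q$. We prove that the number of poles of $L(s,\pi)/L(s,\pi')$ up to height $T$ exceeds a fixed power of $T$ for all large $T$, and is at least $T^{1/2}(\log T)^{-3}$ for an unbounded set of $T$. The result is unconditional. The main step is to show that the generating series of the quotient is not modular even in an asymptotic, mean square sense.
\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $\kF_d$ be the set of unitary cuspidal automorphic representations of $\GL_d(\mathbb{A}_\Q)$. For $\pi\in\kF_d$, let $q_\pi$ be the conductor, $\tilde\pi$ the contragredient, and $L(s,\pi)=\sum\lambda_\pi(n)n^{-s}$ the standard $L$-function. Given two distinct such representations $\pi$ and $\pi'$, possibly of different degrees, write
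\[
Q(s)=\frac{L(s,\pi)}{L(s,\pi')}=\sum_{n=1}^\infty\frac{a(n)}{n^s}.
\]
Let $\cN(T)$ be the number of distinct poles of $Q(s)$ with $0<\Re(s)<1$ and $|\Im(s)|\le T$. It is conjectured that different cuspidal $L$-functions have essentially no nontrivial zeros in common, so that $\cN(T)\asymp T\log T$.

The difficulty of bounding $\cN(T)$ from below depends on the degree of $Q(s)$, that is, the degree of $\pi$ minus the degree of $\pi'$. In negative degree, it suffices to count zeros. In degree zero, Murty and Murty \cite{MM} proved for the Selberg class that the number of poles, with multiplicity, is not $o(T)$. Bombieri and Perelli \cite{BP} reached the order $T\log T$ under orthogonality and zero density hypotheses. In degree one, Booker \cite{Booker2} proved that there are infinitely many poles.

Degree two is the first case in which the functional equation alone is no obstruction: Hecke showed that for large conductors it has an infinite-dimensional space of solutions (see \cite[\S2.2]{Perelli}). Here Neururer and Oliver \cite{NO} found infinitely many poles for the quotient of a symmetric square $L$-function by $\zeta(s)$, and Raghunathan \cite{Rag} did so for general $\pi$ and $\pi'$. These results are qualitative, and we know of no lower bound in this generality that grows like a power of $T$. We prove such a bound.

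\begin{theorem}\label{thm:main}
Let $d\ge1$ and $(\pi,\pi')\in\kF_{d+2}\times\kF_d$. There exists $C=C(\pi,\pi')>1$ such that for every sufficiently large $T$, some $U\in[T,T^C]$ satisfies
\[
\cN(U)\ge U^{1/2}(\log U)^{-3}.
\]
\end{theorem}

Since $\cN$ is nondecreasing, we obtain a bound at every height.

\begin{corollary}
For $(\pi,\pi')\in\kF_{d+2}\times\kF_d$, there exists $\delta>0$ such that $\cN(T)\ge T^\delta$ for all sufficiently large $T$.
\end{corollary}

\begin{remark}
We assume neither the Ramanujan conjecture nor self-duality, and the conductors are arbitrary. The case $d=1$ compares the zeros of $\zeta(s)$, or of a Dirichlet $L$-function, with those of any cuspidal $L$-function on $\GL(3)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} falls short of the conjectured order $T\log T$. The exponent $1/2$ comes from the large values estimate in Lemma~\ref{lem:large}, and from nowhere else.
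\end{remark}

We now describe the proof. Fix $(\pi,\pi')\in\kF_{d+2}\times\kF_d$; all implied constants may depend on this pair. Write the gamma factors as $\prod\Gamma_\R(s+\mu_j)$ and $\prod\Gamma_\R(s+\mu_j')$. By the Langlands classification and the unitarity of the central characters, $\mu_0=\sum\mu_j-\sum\mu_j'$ has integral real part. Twisting both representations by the same $|\cdot|^{it}$ merely translates the poles, so we may assume that $\mu_0\in\Z$. Fix $k\ge2$ with $k\equiv\mu_0\pmod4$, and put
\[
q=q_\pi/q_{\pi'},\qquad N=4q_\pi q_{\pi'},\qquad \Gamma=\Gamma_1(N),\qquad f(z)=\sum_{n=1}^\infty a(n)n^{\frac{k-1}{2}}e(nz).
\]
The slash operator has weight $k$, and positive scalars act trivially. The mean square of $y^{k/2}f$ at height $1/X$ has order $\log X$. Accordingly, we call $f$ \emph{asymptotically modular} along an unbounded set $\cX\subset[2,\infty)$ if, for all $\gamma\in\Gamma$ and $B\ge1$,
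\[
\int_{1/BX}^{B/X}\int_{-B}^By^k\big|(f|\gamma-f)(x+iy)\big|^2\,dx\,\frac{dy}y=o(\log X)\qquad(X\to\infty,\ X\in\cX).
\]

If $Q(s)$ has few poles, then $f$ satisfies Hecke's inversion formula asymptotically. Repeated use of this formula produces a relation for one additive twist, as in \cite{CF,Booker1}. That relation is a sum over Dirichlet characters. We show, by conditioning on small primes in the manner of Harper \cite{Harper1,Harper2}, that different characters carry their mass at different heights. The relation therefore splits, and $f$ is asymptotically modular. Theorem~\ref{thm:main} then follows from the next result.

\begin{theorem}\label{thm:rigid}
There exists $C_0=C_0(\pi,\pi')>1$ such that if $\cX$ contains intervals $[T,T^{C_0}]$ with $T$ arbitrarily large, then $f$ is not asymptotically modular along $\cX$.
\end{theorem}

To prove this, we expand $a(n)$ for $n\asymp X$ in Hecke eigenvalues of $\GL(2)$ forms. The method of Matom\"aki and Radziwi\l\l{} \cite{MR} shows that few forms are needed. Subconvexity keeps these forms orthogonal on shorter ranges; Burgess's bound plays the same role for Dirichlet characters in \cite{KMT}. We can then compare the expansions at the scales $X$ and $X/p$, and Rankin--Selberg theory gives a contradiction.

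\section{Properties of $L$-functions}

\subsection{Rankin--Selberg $L$-functions}

The Satake parameters of a unitary cuspidal representation are at most $p^{1/2-\delta_0}$ in modulus, where $\delta_0>0$ depends only on the degree \cite{LRS,MS}. For unitary cuspidal $\pi_1$ and $\pi_2$, the function $L(s,\pi_1\times\tilde\pi_2)$ is holomorphic and nonzero on $\Re(s)\ge1$, except for a simple pole at $1+it$ when $\pi_2=\pi_1\otimes|\cdot|^{it}$ \cite{JS,Shahidi}. The coefficients $\lambda_{\pi_1\times\tilde\pi_1}(n)$ are nonnegative. The following form of Hypothesis~H rests on Jiang's power sieve \cite{Jiang}; we include the short argument.

\begin{lemma}\label{lem:H}
For each unitary cuspidal $\pi_1$, there exists $\delta>0$ such that
\[
\sum_p\sum_{j\ge2}\lambda_{\pi_1\times\tilde\pi_1}(p^j)p^{-j(1-\delta)}<\infty.
\]
\end{lemma}

\begin{proof}
The bound on the Satake parameters handles all large $j$, so fix $j\ge2$. Let $\eta>0$ be small. For each of the $K$ primes $r\equiv1\pmod j$ in $[x^\eta,2x^\eta]$, choose a character $\chi_r$ modulo $r$ of order $j$. If $w\ge0$ is a smooth majorant of $[1,2]$, then
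\[
\sum_{x\le p^j\le2x}\lambda_{\pi_1\times\tilde\pi_1}(p^j)\le\frac1{K^2}\sum_n\lambda_{\pi_1\times\tilde\pi_1}(n)\Big|\sum_r\chi_r(n)\Big|^2w\Big(\frac nx\Big)\ll\frac xK+x^{1/2+O(\eta)}.
\]
Indeed, for large $x$ the off-diagonal twists are entire, and we apply the convexity bound.
\end{proof}

Suppose that $\pi_2\ne\pi_1\otimes|\cdot|^{it}$ for all $t\ne0$. Lemma~\ref{lem:H} and the Wiener--Ikehara theorem give
\begin{equation}\label{eq:PNT}
\sum_{p\le x}\lambda_{\pi_1}(p)\overline{\lambda_{\pi_2}(p)}\log p=(1_{\pi_1=\pi_2}+o(1))x.
\end{equation}
We need one estimate of this kind with some uniformity.

\begin{lemma}\label{lem:PNTt}
There exists $c_1>0$ with the following property. Let $A$ be large, $P\ge P_0(A)$, and $|t|\le P^{1/A}$. If $\chi$ is a character modulo $N$ and $w$ is smooth and supported in $[1,2]$, then
\[
\sum_p\frac{\log p}p\overline{\lambda_\pi(p)}\chi(p)p^{it}w(p/P)\ll e^{-c_1A}\|w\|_{C^2}.
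\]
\end{lemma}

\begin{proof}
Put $T=2P^{1/A}$. The function $L(s,\tilde\pi\otimes\chi)$ is entire. Its zeros $\beta+i\gamma$ with $|\gamma|\le T$ satisfy $1-\beta\gg1/\log T$ \cite[Chapter~5]{IK}, and $O(T^{O(\eta)})$ of them satisfy $\beta\ge1-\eta$ \cite[Theorem~1.2]{ST}. Hence $\sum_{|\gamma|\le T}P^{\beta-1}\ll e^{-c_1A}$. In the explicit formula, the remaining zeros contribute $O(\|w\|_{C^2}T^{-1}\log T)$. The prime powers are negligible by Lemma~\ref{lem:H}.
\end{proof}

\subsection{The coefficients of the quotient}

We have $a(p)=\lambda_\pi(p)-\lambda_{\pi'}(p)$. If $\chi$ has modulus coprime to $N$, then \eqref{eq:PNT} gives
\begin{equation}\label{eq:ap}
\sum_{p\le x}|a(p)|^2\chi(p)\log p=(2\cdot1_{\chi\text{ principal}}+o(1))x,\qquad\sum_{p\le x}a(p)\overline{\lambda_\pi(p)}\log p\sim x.
\end{equation}
For $p\nmid N$, Cauchy's identity for Schur functions shows that $|\lambda_\pi(p)|^4\le2\lambda_{\pi\times\tilde\pi}(p^2)$ and
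\[
|a(p^j)|^2\le(j+1)\sum_{i=0}^j\lambda_{\pi\times\tilde\pi}(p^i)\lambda_{\pi'\times\tilde\pi'}(p^{j-i}).
\]
By Lemma~\ref{lem:H}, there exists $\delta>0$ such that
\begin{equation}\label{eq:powers}
\sum_p\Big(\frac{|a(p)|^4}{p^{2(1-\delta)}}+\sum_{j\ge2}\frac{|a(p^j)|^2}{p^{j(1-\delta)}}\Big)<\infty.
\end{equation}
Up to an Euler product that converges absolutely beyond $\Re(s)=1$, the series $\sum|a(n)|^2\chi(n)n^{-s}$ therefore equals
\[
\frac{L(s,\pi\times\tilde\pi\otimes\chi)L(s,\pi'\times\tilde\pi'\otimes\chi)}{L(s,\pi\times\tilde\pi'\otimes\chi)L(s,\pi'\times\tilde\pi\otimes\chi)}.
\]
Its only singularity on $\Re(s)\ge1$ is a double pole at $s=1$ when $\chi$ is principal. With \eqref{eq:ap}, this gives $\sum_{p\le x}|a(p)|^2/p=2\log\log x+O(1)$.

Delange's Tauberian theorem \cite[Chapter~II.7]{Ten} yields two further consequences. First, for fixed $P$,
\begin{equation}\label{eq:rough}
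\sum_{\substack{m\le x\\p\mid m\Rightarrow p>P}}|a(m)|^2\sim b_Px\log x,\qquad b_P\asymp(\log 2P)^{-2}.
\end{equation}
Second, if $\psi$ is periodic with period coprime to $N$, then
\begin{equation}\label{eq:nu}
\sum_{n\le x}|a(n)|^2\psi(n)=\Big(b_1\int\psi\,d\nu+o(1)\Big)x\log x.
\end{equation}
Here $\nu=\prod_{p\nmid N}\nu_p$, where $\nu_p$ is the $\Z_p^\times$-invariant probability measure on $\Z_p$ that gives $p^j\Z_p^\times$ mass proportional to $|a(p^j)|^2p^{-j}$.

We also use the upper bound \cite[Theorem~III.3.5]{Ten}. If $b\ge0$ is multiplicative and $b(p^j)\le4|a(p^j)|^2$, then it reads
\begin{equation}\label{eq:HT}
\sum_{n\le x}b(n)\ll\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{b(p)}p\Big).
\end{equation}

Let $\cM_P$ be the set of integers with at least $\frac32\log\log P$ prime divisors $p\le P$, $p\nmid N$. The number of such divisors has variance $O(\log\log P)$ for both Haar measure and $\nu$. Its mean is $\log\log P+O(1)$ for the former and $2\log\log P+O(1)$ for the latter. Thus
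\begin{equation}\label{eq:MP}
\mathrm{density}(\cM_P)+\nu(\cM_P^c)\ll1/\log\log P.
\end{equation}
This gives a soft version of Holowinsky's bound for shifted convolutions \cite{Hol}.

\begin{lemma}\label{lem:shift}
For fixed integers $\ell,\ell'\ge1$ and $h\ne0$, we have
\[
\sum_{\substack{n,n'\le x\\\ell n-\ell'n'=h}}|a(n)a(n')|=o(x\log x).
\]
\end{lemma}

\begin{proof}
For $p\nmid\ell hN$, the event $p\mid\ell n-h$ has $\nu$-measure at most $1/(p-1)$. So the event $\ell n-h\in\cM_P$ has $\nu$-measure $O_{\ell,h}(1/\log\log P)$. In every term, either $n'\notin\cM_P$ or $\ell n-h\in\cM_P$. Apply Cauchy--Schwarz, \eqref{eq:nu}, and \eqref{eq:MP}, and then let $P\to\infty$.
\end{proof}

\subsection{The spectrum of $\Gamma$}

Let $G=\mathrm{SL}_2(\R)$ and
\[
\su(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\st(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\sv(\theta)=\begin{pmatrix}1&0\\\theta&1\end{pmatrix}.
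\]
In the coordinates $\pm\su(x)\st(y)\sv(\theta)$, Haar measure is $y^{-2}dx\,dy\,d\theta$. Let $E_+,E_0,E_-$ be the right derivatives along $\su(s),\st(e^s),\sv(s)$. Then $E_-=\partial_\theta$ and $E_0=y\partial_y+\theta\partial_\theta$. The Casimir operator is $\mathcal C=E_0^2-E_0+E_+E_-$.

Let $\kX$ be the set of generic representations $\sigma$ of $\GL_2(\mathbb A_\Q)$ in the spectral decomposition of $L^2(\Gamma\backslash G)$. Each is cuspidal, or is an Eisenstein representation $\chi_1|\cdot|^{it}\boxplus\chi_2|\cdot|^{-it}$ with $\chi_1,\chi_2$ modulo $N$. If the Casimir eigenvalue is $s^2-\frac14$, put $\tau(\sigma)=1+|s|$. Write $\kX(U)=\{\sigma:\tau(\sigma)\le U\}$, and let $\kX_c(U)$ and $\kX_e(U)$ be its cuspidal and Eisenstein parts. A star restricts a sum to integers coprime to $N$. For $(pm,N)=1$, we have
\begin{equation}\label{eq:Hecke}
\lambda_\sigma(p)\lambda_\sigma(m)=\lambda_\sigma(pm)+\omega_\sigma(p)\lambda_\sigma(m/p),
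\end{equation}
where $\omega_\sigma$ is a character modulo $N$. Iwaniec's bound (see \cite[Proposition~19.6]{DFI}) states that
\begin{equation}\label{eq:Iw}
\sumN_{n\le x}|\lambda_\sigma(n)|^2\ll_\eta x(x\tau(\sigma))^\eta,\qquad\eta>0.
\end{equation}

We use the spectral decomposition in the Kirillov model \cite[\S2]{BH}, \cite[\S2.2]{MV}. Let $\mu$ be the measure on $\kX$ with masses $L(1,\mathrm{Ad}\,\sigma)^{-1}$ on the cuspidal part and density $|L(1+2it,\chi_1\bar\chi_2)|^{-2}dt$ on the Eisenstein part. For a smooth vector $\Xi\in L^2(\Gamma\backslash G)$, let $\Xi_n(g)=\int_0^1\Xi(\su(x)g)e(-nx)\,dx$. If $\ell\mid N^\infty$, $n\ge1$, and $(n,N)=1$, then
\begin{equation}\label{eq:spec}
\begin{gathered}
\Xi_{\ell n}(g)=\frac1{\sqrt n}\int_\kX\lambda_\sigma(n)\mathcal W_\ell(\sigma,\st(n)g)\,d\mu(\sigma),\\
\int_\kX\int_0^\infty|\mathcal W_\ell(\sigma,\st(y))|^2\frac{dy}y\,d\mu\ll\|\Xi\|^2.
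\end{gathered}
\end{equation}
The maps $\Xi\mapsto\mathcal W_\ell$ commute with $G$ and with the spectral projections $\mathrm P_S$, $S\subset\kX$. By using newvectors, we can prescribe $\mathcal W_1(\sigma,\st(y))$ in $L^2(\mu\times dy/y)$ with $\|\Xi\|$ comparable to its norm.

The next lemma is a form of the spectral large sieve \cite{DI} with no logarithmic loss.

\begin{lemma}\label{lem:LS}
For $U,Y\ge1$ and any complex numbers $b_n$,
\[
\int_{\kX(U)}\Big|\sumN_{Y\le n\le2Y}b_n\overline{\lambda_\sigma(n)}\Big|^2d\mu\ll(Y+U^2)\sum_n|b_n|^2.
\]
\end{lemma}

\begin{proof}
Let $\beta\in L^2(\kX(U))$ have norm one. Choose $\Xi$ with $\mathcal W_1(\sigma,\st(y))=\beta(\sigma)w(y/Y)$, where $w\in C_c^\infty(0,\infty)$ equals $1$ on $[1,4]$. In the Kirillov model, $E_+$ acts as $2\pi iy$ and $E_0$ as $y\partial_y$. The formula for $\mathcal C$ then gives $\|E_-\Xi\|\ll U^2/Y$. Apply Bessel's inequality in $x$ and Sobolev's inequality for $0\le\theta\le\eta=\min(1,Y/U^2)$ to get
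\[
\sumN_{Y\le n\le2Y}\frac1n\Big|\int\beta\lambda_\sigma(n)\,d\mu\Big|^2\le\int_1^2\int_0^1|\Xi(\su(x)\st(y))|^2dx\,dy\ll\frac{\|\Xi\|^2}\eta+\eta\|E_-\Xi\|^2.
\]
The right side is $O(1+U^2/Y)$, and the lemma follows by duality.
\end{proof}

\subsection{Subconvexity and nonnegativity}

Nelson \cite{Nelson} proved the following bound for each $m$, with some $\delta_m>0$. If $\Pi\in\kF_m$ has bounded conductor $q_\Pi$, and all its archimedean parameters have modulus $\asymp T$, then $L(\frac12,\Pi)\ll T^{m/4-\delta_m}$.

\begin{lemma}\label{lem:orth}
There is an absolute constant $\epsilon\in(0,\frac1{20})$ with the following property. Fix $\delta>0$. Let $\tau(\sigma)\le\tau(\sigma')\le X^{1/2}$, and assume that
\begin{itemize}
\item $\tau(\sigma')\le X^{1/4}$ or $\tau(\sigma')\ge2\tau(\sigma)$, and
\item if $\sigma$ and $\sigma'$ are both Eisenstein, then $\tau(\sigma')-\tau(\sigma)\ge X^\delta$.
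\end{itemize}
If $X^{1-2\epsilon}\le Y\le X^2$ and $w$ is smooth and supported in $[1,4]$, then
\[
\sumN_n\frac{\lambda_\sigma(n)\overline{\lambda_{\sigma'}(n)}}nw\Big(\frac nY\Big)=1_{\sigma=\sigma'}\,r_\sigma\int_0^\infty w(u)\frac{du}u+O_\delta(X^{-3\epsilon}\|w\|_{C^B}).
\]
Here $B=B(\delta)$, and $r_\sigma$ depends only on $\sigma$ and $N$.
\end{lemma}

\begin{proof}
The generating series is $L(s,\sigma\times\tilde\sigma')/L(2s,\omega_\sigma\bar\omega_{\sigma'})$ with the Euler factors at $N$ removed. By Ramakrishnan \cite{Ram}, the numerator is a product of unitary cuspidal standard $L$-functions of total degree four and bounded conductor. We claim that
\[
L(\tfrac12+iv,\sigma\times\tilde\sigma')\ll X^{1/2-4\epsilon}(1+|v|)^2.
\]
If $\tau(\sigma')\le X^{1/4}$ or $|v|\ge\tau(\sigma')/10$, this follows from convexity. Otherwise, all archimedean parameters have modulus $\asymp\tau(\sigma')$, and Nelson's bound applies to each factor.

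Now move the Mellin integral to the critical line. Poles occur only if $\sigma=\sigma'$ is cuspidal, which gives the main term, or if both representations are Eisenstein. In the latter case the poles have height at least $X^\delta$, so the decay of the Mellin transform of $w$ makes them negligible.
\end{proof}

\begin{lemma}\label{lem:GHL}
If $\sigma\in\kX_c(y)$ and $2\le y\le x$, then
\[
\sum_{y<p\le x}\frac{|\lambda_\sigma(p)|^2}p\le\log\frac{\log x}{\log y}+O(1).
\]
\end{lemma}

\begin{proof}
We argue as Goldfeld, Hoffstein, and Lieman do in \cite[Appendix]{HL}. The Hadamard factorization of $L(s,\sigma\times\tilde\sigma)$ and the nonnegativity of the coefficients of its logarithm give
\[
\sum_p\frac{|\lambda_\sigma(p)|^2\log p}{p^{1+\eta}}\le\frac1\eta+O(\log y),\qquad0<\eta\le2.
\]
Integrate from $\eta_1=1/\log x$ to $\eta_2=1/\log y$. This proves the bound with the weight $p^{-\eta_1}-p^{-\eta_2}$. For $y<p\le x$, that weight differs from $1$ by $O(\sum_j\eta_jp^{-\eta_j}\log p)$. By the same inequality, the difference contributes $O(1)$.
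\end{proof}

\section{Hal\'asz, Harper, and Matom\"aki--Radziwi\l\l{} type arguments}

\subsection{Dirichlet polynomials}

For a periodic function $\psi$ and $w\in C_c^\infty(0,\infty)$, put
\[
\cD_{\psi,w}(t)=\sum_n\frac{a(n)\psi(n)}{n^{1/2+it}}w\Big(\frac nT\Big).
\]
By the mean value theorem, the integral of $|\cD_{\psi,w}|^2$ over any interval of length $T$ is $O(T\log T)$. In this subsection, $B$, $\psi$, and the weights are fixed while $T\to\infty$.

\begin{lemma}\label{lem:large}
If $\mathcal T\subset[-BT,BT]$ has measure $o(\sqrt T)$, then $\int_{\mathcal T}|\cD_{1,w}(t)|^2dt=o(T\log T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:nu}, \eqref{eq:MP}, and the mean value theorem, the terms with $n\notin\cM_P$ contribute $O(T\log T/\log\log P)$. For the other terms, we use the Hal\'asz--Montgomery method. Let $w_1\ge0$ be smooth, compactly supported, and equal to $1$ on the support of $w$. Since $\cM_P$ is periodic, Poisson summation and the second derivative test give
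\[
K(t):=\sum_{n\in\cM_P}w_1(n/T)n^{it}\ll\frac T{(1+t^2)\log\log P}+O_P(\sqrt T),\qquad|t|\le2BT.
\]
By duality and Schur's test, these terms contribute
\[
\ll\log T\cdot\sup_{t\in\mathcal T}\int_{\mathcal T}|K(t-t')|\,dt'\ll T\log T\Big(\frac1{\log\log P}+o(1)\Big).
\]
Let $P\to\infty$.
\end{proof}

For a prime $c\nmid N$ and a character $\chi$ modulo $c$, put $\psi_\chi(n)=\sum_{b=1}^{c-1}\bar\chi(b)e(bn/c)$. Then $\psi_\chi(mn)=\chi(m)\psi_\chi(n)$ whenever $c\nmid m$.

\begin{lemma}\label{lem:chaos}
If $\chi\ne\chi'$ are characters modulo $c$, then
\[
\int_{-BT}^{BT}|\cD_{\psi_\chi,w}(t)\cD_{\psi_{\chi'},w'}(t)|\,dt=o(T\log T).
\]
\end{lemma}

\begin{proof}
Fix $P>c$. Let $z=(z_p)_{p\le P}$ be uniformly distributed on a product of unit circles, and extend it completely multiplicatively. Put
\begin{gather*}
F_\chi(z,s)=\sum_{p\mid\ell\Rightarrow p\le P}\frac{a(\ell)\psi_\chi(\ell)z_\ell}{\ell^s},\\
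Z_\chi(z)=\frac1{(\log P)^2}\int_\R|F_\chi(z,\tfrac12+iu)|^2\frac{du}{1+u^2}.
\end{gather*}
The series is an Euler product, and it converges absolutely for $\Re(s)>\frac12-\delta_0$. Moreover, $\E|F_\chi(z,\frac12+iu)|^2\ll(\log P)^2$.

We first claim that for every continuous $\phi\ge0$,
\begin{equation}\label{eq:cond}
\limsup_{T\to\infty}\frac1{T\log T}\int_{-BT}^{BT}\phi((p^{-it})_{p\le P})|\cD_{\psi_\chi,w}(t)|^2dt\ll\E[\phi Z_\chi],
\end{equation}
with a constant independent of $P$ and $\phi$. By uniform approximation, we may assume that $\phi$ is a trigonometric polynomial. Majorize the range of integration by a nonnegative function of $t/T$ with compactly supported Fourier transform, and expand. The off-diagonal terms form finitely many sums as in Lemma~\ref{lem:shift}, so they contribute $o(1)$. The diagonal terms give a constant multiple of
\[
\frac1{\log T}\,\E\Big[\phi(z)\sum_{p\mid m\Rightarrow p>P}\frac{|a(m)|^2}m\Big|\sum_{p\mid\ell\Rightarrow p\le P}\frac{a(\ell)\psi_\chi(\ell)z_\ell}{\sqrt\ell}w\Big(\frac{\ell m}T\Big)\Big|^2\Big].
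\]
The inner sum is a smooth function of $m/T$. It vanishes for large arguments and decays like a power at $0$. By \eqref{eq:rough}, the sum over $m$ becomes $b_P\log T$ times an integral against $dm/m$, with error $o(\log T)$. Plancherel's theorem now gives \eqref{eq:cond}.

Use $2|\cD\cD'|\le\phi|\cD|^2+\phi^{-1}|\cD'|^2$ with $\phi^2=(Z_{\chi'}+\eta)/(Z_\chi+\eta)$, and let $\eta\to0$. By \eqref{eq:cond}, it suffices to prove that $\E\sqrt{Z_\chi Z_{\chi'}}\to0$ as $P\to\infty$. Let $Z$ and $Z'$ denote the parts of $Z_\chi$ and $Z_{\chi'}$ with $|u|\le u_0$. This truncation changes the expectation by $O(u_0^{-1/2})$, so we may regard $u_0$ as fixed.

Let $|u'|\le u_0$, and let $s$ lie within $1/\log P$ of $\frac12+i[-u_0,u_0]$. For large $p$, the local factor of $F_\chi(z,s)^{3/4}F_{\chi'}(z,\frac12+iu')$ is a power series in $z_p$ with constant term $1$ and linear coefficient
\[
a(p)\big(\tfrac34\chi(p)p^{-s}+\chi'(p)p^{-1/2-iu'}\big).
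\]
By \eqref{eq:powers}, the mean squares of the higher order terms have bounded sum over $p$. By \eqref{eq:ap} and partial summation, the squared moduli of the linear coefficients sum to $(2(\frac9{16}+1)+o(1))\log\log P$. Hence
\[
\E\big[|F_\chi(z,s)|^{3/2}|F_{\chi'}(z,\tfrac12+iu')|^2\big]\le(\log P)^{25/8+o(1)}.
\]
Split the integral defining $Z$ into $O(\log P)$ intervals of length $1/\log P$, and use the subadditivity of $x^{3/4}$. Since $|F_\chi|^{3/2}$ is subharmonic, its maximum on each interval is bounded by a multiple of its average over the $(1/\log P)$-neighborhood. Therefore,
\[
\E[Z^{3/4}Z']\le(\log P)^{1-\frac94-2+\frac{25}8+o(1)}=(\log P)^{-1/8+o(1)}.
\]
Finally, $(\E\sqrt{ZZ'})^2\le\E[Z^{3/4}Z']\,\E[Z^{1/4}]\to0$.
\end{proof}

\subsection{Removing most of the spectrum}

We adapt the iteration of \cite{MR} to the family $\kX$.

\begin{lemma}\label{lem:MR}
Let $0<\alpha<\frac14$, and let $i_0$ be a sufficiently large integer. There exist $H_0\ge1$ and, for large $X$, a subset $\cE$ of $\kX'=\kX(\sqrt{X/H_0})$ with $\mu(\cE)\le X^{3\alpha}$ such that
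\[
\int_{\kX'\setminus\cE}\Big|\sumN_n\frac{a(n)\overline{\lambda_\sigma(n)}}nw\Big(\frac nX\Big)\Big|^2d\mu\ll_B\frac{\log X}{i_0}
\]
for every $B\ge2$ and every $w$ supported in $[1/B,B]$ with $\|w\|_{C^1}\le1$.
\end{lemma}

\begin{proof}
Let $\cP_i$ be the set of primes with $2i^3<\log\log p\le2i^3+i^2$. We use $i_0\le i\le i_1$, where $i_1$ is maximal subject to $2i_1^3+i_1^2\le\frac12\log\log X$. Put $H_0=\max\cP_{i_0}$ and $L_i=\sum_{p\in\cP_i}|a(p)|^2/p\asymp i^2$. Divide $\cP_i$ into $O(e^{3i^3})$ blocks $I\subset[P_I,(1+1/i)P_I]$, where $P_I=\min I$. Define
\[
A_I(\sigma)=\sum_{p\in I}\frac{a(p)\overline{\lambda_\sigma(p)}}p,\qquad C_I(\sigma)=\frac1{\sqrt{\log X}}\sumN_{p\mid m\Rightarrow p\notin I}\frac{a(m)\overline{\lambda_\sigma(m)}}mw\Big(\frac{P_Im}X\Big).
\]
Put $\alpha_i=\alpha(1-1/i)$ and $S_{i_0-1}=\kX'$. Let $S_i$ consist of those $\sigma\in S_{i-1}$ for which $|A_I(\sigma)|>P_I^{-\alpha_i}$ for some block $I\subset\cP_i$. We take $\cE=S_{i_1}$. Let $\Sigma$ be the sum in the lemma divided by $\sqrt{\log X}$. We will show that $\|\Sigma\|_{L^2(S_{i-1}\setminus S_i)}\ll1/i$. Squaring and summing then gives the stated integral bound.

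\emph{Step 1: factorization.} Let $\omega^+(n)$ count the primes of $\cP_i$ that divide $n$. Let $\omega(n)$ count those which divide $n$ exactly once and are the only prime divisor of $n$ in their block. Applying \eqref{eq:HT} to $|a(n)|^2\exp(\pm\omega^+(n)/\sqrt{L_i})$ gives
\[
\sum_{n\le2BX}|a(n)|^2(\omega^+(n)-L_i)^2\ll L_iX\log X.
\]
The same bound holds for $\omega$. Indeed, $\omega^+-\omega$ is at most the number of repeated prime divisors in $\cP_i$ plus the number of ordered pairs of distinct prime divisors in a common block. The first count has weighted second moment $O(X\log X)$ by \eqref{eq:HT}. For the second, put $h(p)=\sum_{j\ge1}|a(p^j)|^2p^{-j}$. The multiples of $p_1\cdots p_r$ have weight $O(h(p_1)\cdots h(p_r)X\log X)$, and $\sum_I(\sum_{p\in I}h(p))^2\ll1$. Expanding the square gives $O(X\log X)$ again.

Insert $\omega(n)/L_i$ into $\Sigma$, write $n=pm$, and replace $w(pm/X)$ by $w(P_Im/X)$. By Lemma~\ref{lem:LS}, each operation costs $O(1/i)$ in $L^2(\kX')$. The result is $L_i^{-1}\sum_IA_IC_I$. Thus
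\begin{equation}\label{eq:step1}
\|\Sigma\|_{L^2(S_{i-1}\setminus S_i)}\ll\frac1i+\sum_{I\subset\cP_i}P_I^{-\alpha_i}\|C_I\|_{L^2(S_{i-1})}.
\end{equation}
For $i=i_0$, Lemma~\ref{lem:LS} gives $\|C_I\|\ll1$, which suffices.

\emph{Step 2: amplification.} Let $i>i_0$, $I\subset\cP_i$, and $J\subset\cP_{i-1}$. Put $r=\lceil\log P_I/\log P_J\rceil$. We treat each central character separately and expand $A_J^rC_I$ as a linear combination of the $\overline{\lambda_\sigma(n)}$, using \eqref{eq:Hecke}.

Suppose that a coefficient sequence is supported on integers with at most $j$ prime divisors in $J$. We have $\sum_{p\in J}|a(p)|^2p^{-2}\ll1/P_J$. So, by Cauchy--Schwarz, multiplication by $A_J$ multiplies its $\ell^2$-norm by $O(\sqrt{(j+1)/P_J})$, and it increases $j$ by at most one. By \eqref{eq:HT}, the part of $C_I$ with exactly $j$ such divisors has squared norm $O(4^{-j}P_I/X)$. The coefficients of $A_J^rC_I$ therefore have squared norm $\ll(O(r)/P_J)^rP_I/X$.

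These coefficients are supported on $n\ll(2P_J)^rX/P_I$, and $(2P_J)^rX/P_I\ge X$. Lemma~\ref{lem:LS}, applied dyadically, gives
\[
\int_{\kX'}|A_J^rC_I|^2d\mu\ll O(r)^r\log P_I.
\]
By the definition of $S_{i-1}$,
\[
\|C_I\|^2_{L^2(S_{i-1})}\ll\sum_JP_J^{2\alpha_{i-1}r}O(r)^r\log P_I\ll P_I^{2\alpha_{i-1}+\alpha/i^2}.
\]
Here we used $\log P_J\le e^{-i^2}\log P_I$ and $r\log r\ll i^3e^{-2(i-1)^3}\log P_I$. Since $\alpha_i-\alpha_{i-1}\ge\alpha/i^2$, the sum in \eqref{eq:step1} is $\ll\sum_IP_I^{-\alpha/(2i^2)}\ll1/i$.

\emph{Step 3: the size of $\cE$.} For $I\subset\cP_{i_1}$, we have $(\log X)^{1/3}\le\log P_I\le(\log X)^{1/2}$. With $r=\lceil\log X/\log P_I\rceil$, the argument of Step~2 gives $\int_{\kX'}|A_I^r|^2d\mu\ll O(r)^r\log X=X^{o(1)}$. Hence $\mu(\cE)\le X^{2\alpha+o(1)}$.
\end{proof}

\section{Key propositions}

Fix an unbounded set $\cX$. From now on, limits are taken as $X\to\infty$ in $\cX$.

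\begin{proposition}\label{prop:P1}
If $\cN(BX)=o(\sqrt X/(\log X)^2)$ for every fixed $B$, then $f$ is asymptotically modular along $\cX$.
\end{proposition}

To state the second proposition, fix smooth functions $\phi_0,\phi_1\ge0$ supported in $[1,2]$ and $[-1,1]$, with $\int\phi_0(y)y^{-2}dy=\mathrm{vol}(\Gamma\backslash G)$ and $\int\phi_1=1$. Let $\mathcal H=L^2(\phi_0(y)\phi_1(\theta)y^{-2}dy\,d\theta)$. We work in $\ell^2(\mathbb N;\mathcal H)$. Put
\[
V(u)=u^{k/2}e^{-2\pi u},\qquad\ba^\circ_X(n)=\frac{a(n)V(ny/X)}{\sqrt{n\log X}}.
\]
Then $\|\ba_X^\circ\|\asymp1$.

Let $R$ be a large parameter. Choose a smooth $\kappa:(0,\infty)\to[0,1]$ that equals $1$ on $[1/R,R]$, is supported in $[1/2R,2R]$, and satisfies $(u\partial_u)^j\kappa\ll_j1$. For $\ell\mid N^\infty$ and $(n,N)=1$, put $\kappa_X(\ell n)=\kappa(\ell n/X)1_{\ell\le R^{c_2}}$. Let $\ba_X=\kappa_X\ba_X^\circ$. By \eqref{eq:powers}, we can fix $c_2$ so that
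\begin{equation}\label{eq:trunc}
\|\ba_X-\ba_X^\circ\|\ll1/R.
\end{equation}

\begin{proposition}\label{prop:P2}
Suppose that $f$ is asymptotically modular along $\cX$. Fix $\alpha\in(0,\frac14)$ and $R$. For large $X\in\cX$, there exist a set $\cE_X\subset\kX(\sqrt X)$ with $\mu(\cE_X)\le X^{3\alpha}$ and vectors $\bg_{X,S}$, for $S\subset\kX$, with the following properties. The implied constants do not depend on $R$ or $\cX$.
\begin{enumerate}
\item We have $\|\ba_X-\bg_{X,\kX}\|=o(1)$.
\item The mass $m_X(S)=\|\bg_{X,S}\|^2$ satisfies $m_X(S)\ll1$ and $m_X(S)\ll|\langle\ba_X,\bg_{X,S}\rangle|+1/R$.
\item For $\ell\mid N^\infty$ and $(n,N)=1$, we have
\[
\bg_{X,S}(\ell n)=\frac1{\sqrt n}\int_{S\cap\cE_X}\lambda_\sigma(n)\beta_{X,\ell}(\sigma,n)\,d\mu(\sigma).
\]
The $\mathcal H$-valued function $\beta_{X,\ell}(\sigma,u)$ vanishes unless $\ell\le R^{c_2}$ and $1/2R\le\ell u/X\le2R$. Each $(u\partial_u)^j\beta_{X,\ell}$ has norm $O_j(1)$ in $L^2(\mu\times du/u;\mathcal H)$.
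\end{enumerate}
\end{proposition}

The proofs require two lemmas on boundary behavior. For periodic $\psi$, let $f_\psi$ and $f^*_\psi$ be the series obtained from $f$ by replacing $a(n)$ with $a(n)\psi(n)$ and $\overline{a(n)\psi(n)}$, respectively. Write $f^*=f_1^*$ and $W_r=\left(\begin{smallmatrix}0&-1\\r&0\end{smallmatrix}\right)$. For a holomorphic function $h$ on the upper half-plane, define
\[
h_X(g)=(\log X)^{-1/2}\,(h|g\,\st(1/X))(i),\qquad g\in G.
\]
We write $h\approx0$ if $h_X\to0$ in $L^2_{\mathrm{loc}}(G)$. This relation is preserved by every slash operator.

\begin{lemma}\label{lem:local}
For $h\in\{f,f^*\}$ and nonnegative $\phi\in C_c(G)$, we have
\[
\limsup\int_G\phi|h_X|^2\ll\int_G\phi.
\]
\end{lemma}

\begin{proof}
If $g=\pm\su(x)\st(y)\sv(\theta)$, then $|h_X(g)|^2\log X=\Im(z)^k|h(z)|^2$ with $z=x+iy/(X+i\theta)$. For a trigonometric polynomial $\varphi$, Lemma~\ref{lem:shift} gives
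\[
\int_0^1\varphi(x)y^k|h(x+iy)|^2dx=\hat\varphi(0)\sum_n\frac{|a(n)|^2}nV(ny)^2+o(\log(1/y))
\]
as $y\to0$. The sum is $O(\log(2+1/y))$ for all $y>0$. This proves the lemma away from the null set $\{g:g\cdot0=\infty\}$.

For $1/X\le\eta\le1$, the map $z\mapsto-1/z$ sends the region $|z|\asymp\eta$, $y\asymp1/X$ with bounded distortion into a box $|x|\ll1/\eta$, $y\asymp1/(\eta^2X)$ of comparable size to the image. The mean of $y^k|h|^2$ on that box is $O(\log X)$. Summing dyadically, we see that an $\eta$-neighborhood of the null set carries mass $O(\eta)$ on each compact set.
\end{proof}

Consequently, for linear combinations of translates of $f$ and $f^*$, the relation $h\approx0$ may be checked away from any closed null set. In particular, $f$ is asymptotically modular if and only if $f|\gamma\approx f$ for all $\gamma\in\Gamma$.

Next, for $\vartheta\in\{1/T,\pi-1/T\}$, put
\[
\cR h(t)=\frac1{\sqrt{\log T}}\int_\R e^{-v^2+itv}(y^{k/2}h)(e^{v+i\vartheta})\,dv.
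\]

\begin{lemma}\label{lem:ray}
Fix $\psi$ and $r>0$, and let $h$ be a linear combination of $f_\psi$ and $f_\psi^*|W_r^{-1}$.
\begin{enumerate}
\item We have $\|\cR h\|_2\ll1$. For each $\eta>0$ there exists $w\in C_c^\infty(0,\infty)$ such that for large $T$, apart from an error of $L^2$-norm at most $\eta$,
\[
\cR h(t)\ll\frac1{\sqrt{T\log T}}\int_\R e^{-(t-t')^2/4-|t'|/(2T)}|\cD_{\psi,w}(t')|\,dt'.
\]
\item We have $h\approx0$ if and only if $\|\cR h\|_2\to0$ for $T=BX$, for every fixed $B>0$ and both choices of $\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $h=f_\psi$. Apply Sobolev's inequality in $y$ and Parseval's identity in $x$. For $j\in\Z$, this gives
\begin{equation}\label{eq:tail}
\int_j^{j+1}|y^{k/2}h|^2(e^{v+i\vartheta})\,dv\ll(1+e^{-j})\sum_n\frac{|a(n)|^2}n\Big(\frac{ne^j}T\Big)^ke^{-ne^j/T}.
\end{equation}
Hence $\|\cR h\|_2\ll1$. The same estimate lets us insert $w(n/T)$ at the cost of $\eta$, provided that $w=1$ on a sufficiently long interval. The Mellin transform of $y^{k/2}e(z)$ along the ray is
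\[
K_\vartheta(s)=(\sin\vartheta)^{k/2}\,\Gamma(s+k/2)(-2\pi ie^{i\vartheta})^{-s-k/2}.
\]
Stirling's formula gives $|K_\vartheta(it)|\ll T^{-1/2}e^{-|t|/(2T)}$, which proves (1) for $f_\psi$. The map $W_r$ exchanges the two rays and reverses $v$ up to a translation. So $f_\psi^*|W_r^{-1}$ leads in the same way to $\overline{\cD_{\psi,w}(t')}$.

For (2), suppose that $\|\cR h\|_2\to0$. Integration over $B$ gives local convergence of $h_X$ away from the boundary points $0$ and $\infty$, which suffices by Lemma~\ref{lem:local}. The converse follows from the subharmonicity of $|h|^2$ on bounded ranges of $v$, and from \eqref{eq:tail} elsewhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P1}]
\emph{Step 1: the inversion formula.} Put $\gamma_k(s)=(2\pi)^{-s}\Gamma(s+k/2)$ and $Q^*(s)=\overline{Q(\bar s)}$. By the functional equations, Stirling's formula, and our choice of $k$, there is a constant $\varepsilon_0$ of modulus one such that
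\begin{equation}\label{eq:FE}
Q(\tfrac12+s)=\varepsilon_0q^{-s}\frac{\gamma_k(-s)}{\gamma_k(s)}Q^*(\tfrac12-s)\big(1+O(|\Im(s)|^{-1})\big)
\end{equation}
for $|\Re(s)|\le1$ and large $|\Im(s)|$. Mellin inversion gives
\[
\sqrt{\log T}\,\cR f(t)=\frac1{2i\sqrt\pi}\int_{(3/4)}e^{(s-it)^2/4}K_\vartheta(s)Q(\tfrac12+s)\,ds.
\]
Take the same integral on $\Re(s)=-3/4$, with the main term of \eqref{eq:FE} in place of $Q$. By Hecke's classical computation, it equals $\sqrt{\log T}\,\cR(\varepsilon f^*|W_q^{-1})(t)$ for a constant $\varepsilon$ of modulus one. Put $h=f-\varepsilon f^*|W_q^{-1}$.

Let $T$ be a fixed multiple of $X$, and fix $B$. Let $\mathcal T$ be the set of $t\in[-BT,BT]$ within $2(\log T)^2$ of $0$ or of the ordinate of a pole of $Q$. By hypothesis, $\mathcal T$ has measure $o(\sqrt T)$.

For the other $t\in[-BT,BT]$, we shift the contour from $3/4$ to $-3/4$ across two horizontal segments at distance about $(\log T)^2$ from $t$. Choose them at distance $\gg1/\log T$ from the zeros of $L(s,\pi')$. Then $Q\ll\exp(O((\log T)^2))$ on them, so the Gaussian makes them and the tails negligible. No poles are crossed. The error term in \eqref{eq:FE} now gives $\cR h(t)\ll_B T^{-3/4}$.

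On $\mathcal T$, we use Lemmas~\ref{lem:ray}(1) and~\ref{lem:large}. On $|t|>BT$, we use Lemma~\ref{lem:ray}(1) and the mean value theorem. Letting $B\to\infty$ and then $\eta\to0$, we get $\|\cR h\|_2\to0$. Thus
\begin{equation}\label{eq:Fricke}
f|W_q\approx\varepsilon f^*.
\end{equation}
Since $N/q\in\Z$ and $\sv(N)=W_q\su(-N/q)W_q^{-1}$, it follows that $f|\sv(N)\approx f$.

\emph{Step 2: splitting the twists.} Let $c\equiv1\pmod N$ be prime. For $b$ coprime to $c$, define $b'$ modulo $c$ by $qbb'\equiv-1$, and put
\[
\Delta_b=f|\su(b/c)-\varepsilon f^*|\su(b'/c)W_{qc^2}^{-1}.
\]
If $\gamma=\left(\begin{smallmatrix}*&b\\qb'&c\end{smallmatrix}\right)\in\Gamma$, then $\su(b/c)W_{qc^2}=c\gamma W_q\su(b'/c)$. So \eqref{eq:Fricke} shows that $\Delta_b\approx0$ if and only if $f|\gamma\approx f$. Taking $\gamma=\sv(c-1)\su(1)$, we find that $\Delta_1\approx0$.

For a character $\chi$ modulo $c$, put
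\[
\Delta^\chi=\sum_b\bar\chi(b)\Delta_b=f_{\psi_\chi}-\varepsilon\chi(q)f^*_{\psi_\chi}|W_{qc^2}^{-1}.
\]
If $\chi\ne\chi'$, then Lemma~\ref{lem:ray}(1) gives
\[
\langle\cR\Delta^\chi,\cR\Delta^{\chi'}\rangle\ll\eta+\frac1{T\log T}\iint e^{-u^2/8-|t|/(2T)}|\cD_{\psi_\chi,w}(t)\cD_{\psi_{\chi'},w}(t+u)|\,dt\,du.
\]
For fixed $u$, the shift only changes the second weight. Lemma~\ref{lem:chaos} and dominated convergence therefore show that the inner product tends to zero.

On the other hand, $\sum_\chi\Delta^\chi=(c-1)\Delta_1\approx0$. By Pythagoras and Lemma~\ref{lem:ray}(2), every $\Delta^\chi\approx0$, and hence every $\Delta_b\approx0$. So $f|\gamma\approx f$ whenever the lower right entry of $\gamma\in\Gamma$ is prime. By Dirichlet's theorem, these matrices and $\su(1)$ generate $\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P2}]
\emph{Step 1: an automorphic approximation.} Let $H\ge1$ be fixed for now, and put $\Gamma_\infty=\su(\Z)$. Define $\phi_H(\su(x)\st(y)\sv(\theta))=H^{-1}\phi_0(y)\phi_1(\theta/H)$, and let $\phi_H$ vanish elsewhere. Consider
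\[
M_H(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi_H(\gamma g),\qquad\Phi(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\phi_Hf_X)(\gamma g).
\]
The periodization of $H^{-1}1_{1\le y\le2}1_{|\theta|\le H}$ is dominated by an average of right translates of a fixed bounded function. So it is bounded, and $M_H\ll1$. Moreover, up to $O(1/H)$, the function $M_H$ is the average of the translates $M_1(g\,\sv(\theta))$ against $H^{-1}\phi_1(\theta/H)d\theta$. The horocycle flow is ergodic and $M_1$ has mean one. Therefore $\|M_H-1\|_2\to0$ as $H\to\infty$.

Only finitely many $\gamma$ contribute on a compact set, so asymptotic modularity gives $\Phi-M_Hf_X\to0$ in $L^2_{\mathrm{loc}}(G)$. By Lemma~\ref{lem:local} and unfolding,
\begin{equation}\label{eq:approx}
\limsup\int_{\Gamma_\infty\backslash G}\phi_H|\Phi-f_X|^2\ll\int_{\Gamma\backslash G}M_H|M_H-1|^2\ll\|M_H-1\|_2^2.
\end{equation}
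For a $\Gamma_\infty$-invariant function $\Xi$, let $J\Xi\in\ell^2(\mathbb N;\mathcal H)$ be given by $J\Xi(n)=\Xi_n(\st(y)\sv(H\theta))$. Then $\|Jf_X-\ba_X^\circ\|=o(1)$. Bessel's inequality and unfolding give
\begin{equation}\label{eq:unfold}
\|J\mathrm P_S\Phi\|^2\ll\|\mathrm P_S\Phi\|^2=\langle Jf_X,J\mathrm P_S\Phi\rangle.
\end{equation}

\emph{Step 2: derivatives.} Applied to $f_X$, the operators $E_+,E_0,E_-$ produce the factors $X,1,X^{-1}$, times functions of the same shape. By Parseval's identity, these functions have bounded mean square in $x$ on the support of $\phi_H$ when $X\ge H$. Cauchy--Schwarz now gives
\begin{equation}\label{eq:derivs}
\|E_0^i(HE_-)^j\Phi\|\ll_{i,j}1.
\end{equation}
The only term of $\mathcal C(\phi_Hf_X)$ that grows with $X$ is $(E_-\phi_H)(E_+f_X)$. Thus $\|\mathcal C\Phi\|\ll X/H+O_H(1)$. So for large $X$, the part of $\Phi$ with $\tau(\sigma)^2>X/\sqrt H$ has squared norm $O(1/H)$. Also, $\Phi$ is orthogonal to the constants, because $f$ has no constant term.

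\emph{Step 3: sparsity.} Take $\cE$ and $H_0$ from Lemma~\ref{lem:MR}, assume that $H\ge H_0^2$, and put $S=\kX'\setminus\cE$. In the inner product in \eqref{eq:unfold}, truncate $\ba_X^\circ$ as in \eqref{eq:trunc}, with a parameter $R'$ in place of $R$. Insert \eqref{eq:spec} and substitute $u=ny$. For each $\ell$, $u$, and $\theta$, the sum over $n$ becomes
\[
\sumN_n\frac{a(n)\overline{\lambda_\sigma(n)}}n\,\kappa\Big(\frac{\ell n}X\Big)\frac nu\,\phi_0\Big(\frac un\Big),\qquad u\asymp_{R'}X.
\]
This weight does not depend on $H$. Cauchy--Schwarz, \eqref{eq:spec}, and Lemma~\ref{lem:MR} give
\[
\|\mathrm P_S\Phi\|^2\ll1/R'+O_{R'}(i_0^{-1/2})+o(1).
\]
Choose $R'$, then $i_0$, and then $H$ large. By a diagonal argument, we may let all three tend to infinity slowly with $X$. We obtain sets $\cE_X$ with $\|\Phi-\mathrm P_{\cE_X}\Phi\|=o(1)$, and \eqref{eq:approx} gives $\|J\Phi-\ba_X^\circ\|=o(1)$.

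Put $\bg_{X,S}=\kappa_XJ\mathrm P_{S\cap\cE_X}\Phi$. Properties (1) and (2) follow from \eqref{eq:unfold} and \eqref{eq:trunc}. Property (3) holds with
\[
\beta_{X,\ell}(\sigma,u)=1_{\ell\le R^{c_2}}\,\kappa(\ell u/X)\,\mathcal W_\ell(\sigma,\st(uy)\sv(H\theta)),
\]
by \eqref{eq:spec} and \eqref{eq:derivs}. Indeed, on the last factor $u\partial_u$ corresponds to $E_0-H\theta E_-$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:rigid} and~\ref{thm:main}}

Suppose that $f$ is asymptotically modular along $\cX$. Let $\epsilon$ be as in Lemma~\ref{lem:orth}. Let $\mathcal L$ be a large constant, chosen in Step~1 below, and put $\epsilon_1=\epsilon e^{-\mathcal L}$. Apply Proposition~\ref{prop:P2} with $\alpha=\epsilon_1/10$. The parameter $R$ remains at our disposal. Throughout, we use only large $X$ with $[X^{1-\epsilon},X]\subset\cX$.

Let $\cP$ be the set of primes in $(X^{\epsilon_1},X^\epsilon]$. For $p\in\cP$, put $(\mathrm U_p\mathbf b)(n)=\sqrt p\,\mathbf b(pn)$. An integer up to $X^2$ has $O(1)$ prime divisors in $\cP$. So for vectors supported on such integers,
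\begin{equation}\label{eq:Up}
\sum_{p\in\cP}\frac1p\|\mathrm U_p\mathbf b\|^2\ll\|\mathbf b\|^2.
\end{equation}
Define
\[
\bg^p_{X,S}(\ell n)=\frac1{\sqrt n}\int_{S\cap\cE_X}\lambda_\sigma(p)\lambda_\sigma(n)\beta_{X,\ell}(\sigma,pn)\,d\mu.
\]
By \eqref{eq:Hecke} and \eqref{eq:Iw}, we have $\|\bg^p_{X,S}-\mathrm U_p\bg_{X,S}\|^2\ll_RX^{4\alpha}/p=o(1)$.

Put $\rho_p=(\log(X/p)/\log X)^{1/2}$. The vectors $\mathrm U_p\ba_X$ and $\rho_pa(p)\ba_{X/p}$ agree off the multiples of $p$, and \eqref{eq:powers} controls their difference there. Combining this with \eqref{eq:Up} and Proposition~\ref{prop:P2}(1), we obtain the relation between scales
\begin{equation}\label{eq:key}
e_p:=\|\rho_pa(p)\ba_{X/p}-\bg^p_{X,\kX}\|,\qquad\sum_{p\in\cP}\frac{e_p^2}p=o(1).
\end{equation}

We will evaluate inner products of the vectors $\bg$ by Lemma~\ref{lem:orth}. Since $|a(p)|+|\lambda_\sigma(p)|\ll X^{\epsilon/2}$ and $\mu(\cE_X)\le X^{3\alpha}$, Proposition~\ref{prop:P2}(3) shows that the error terms total $O_R(X^{-2\epsilon+3\alpha})=o(1)$.

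\emph{Step 1: cusp forms of small conductor lose mass.} Let $S=\kX_c(U)$ with $U\le X^{\epsilon_1}$. In \eqref{eq:key}, we may replace $\ba_{X/p}$ by $\bg_{X/p,\kX}$. By Lemma~\ref{lem:orth}, the contributions of $S$ and of its complement are orthogonal up to $o(1)$. Hence
\[
\sum_{p\in\cP}\frac1p\|\rho_pa(p)\bg_{X/p,S}-\bg^p_{X,S}\|^2=o(1).
\]
The main term in Lemma~\ref{lem:orth} does not depend on $Y$. Therefore,
\[
\|\bg^p_{X,S}\|^2=\sum_{\sigma\in S}|\lambda_\sigma(p)|^2m_X(\{\sigma\})+o(1),\qquad m_X(S)=\sum_{\sigma\in S}m_X(\{\sigma\})+o(1).
\]
Now $\sum_{p\in\cP}|a(p)|^2/p=2\mathcal L+o(1)$, while Lemma~\ref{lem:GHL} gives $\sum_{p\in\cP}|\lambda_\sigma(p)|^2/p\le\mathcal L+O(1)$. Also, $\rho_p^2\ge1-\epsilon$. So if $\mathcal L$ is fixed large enough, then
\begin{equation}\label{eq:contract}
\min_{p\in\cP}m_{X/p}(\kX_c(U))\le\tfrac23m_X(\kX_c(U))+o(1).
\end{equation}

\emph{Step 2: mass cannot increase quickly as the scale decreases.} Fix $\delta>0$ and let $U\ge X^\delta$. We consider the pairs
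\[
(S,S')=(\kX(U),\kX(2U)),\qquad(\kX_c(U),\kX_c(U)),\qquad(\kX_e(U),\kX_e(2U)).
\]
In the last two cases, we also assume that $U\le X^{1/5}$. In each case, Lemma~\ref{lem:orth} applies to all $\sigma\in S$ and $\sigma'\notin S'$.

Let $X^{\epsilon/4}\le P\le X^{\epsilon/2}$, $Y=X/P$, and $\rho=(\log Y/\log X)^{1/2}$. If $1\le p/P\le1+1/R$, then $\|\rho_p\ba_{X/p}-\rho\ba_Y\|\ll1/R$. Pairing \eqref{eq:key} with $\bg_{Y,S}$ gives
\begin{equation}\label{eq:pair}
\rho\,a(p)\langle\ba_Y,\bg_{Y,S}\rangle=\langle\bg^p_{X,S'},\bg_{Y,S}\rangle+O(e_p+|a(p)|/R)+o(1).
\end{equation}
Choose a smooth $w\ge0$ supported in $[1,1+1/R]$, with $\int w(u)\,du/u=1$ and $\|w\|_{C^2}\ll R^3$. Write
\[
\E_P\,b(p)=\sum_p\frac{\log p}pw(p/P)b(p),
\]
and let $\mathrm{Av}$ denote the average over $\log P$ in the range above. For $b\ge0$, we have $\mathrm{Av}\,\E_Pb(p)\ll\sum_{p\in\cP}b(p)/p$.

Multiply \eqref{eq:pair} by $\overline{\lambda_\pi(p)}$ and apply $\E_P$. By \eqref{eq:PNT}, \eqref{eq:ap}, and Proposition~\ref{prop:P2}(2), we get for large $X$
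\begin{equation}\label{eq:master}
m_Y(S)\ll\big|\E_P\overline{\lambda_\pi(p)}\langle\bg^p_{X,S'},\bg_{Y,S}\rangle\big|+(\E_Pe_p^2)^{1/2}+1/R.
\end{equation}
By Cauchy--Schwarz, the first term is $\ll(m_Y(S)\,\E_P\|\bg^p_{X,S'}\|^2)^{1/2}$. Solve for $m_Y(S)$, average, and use \eqref{eq:Up} and \eqref{eq:key}. This yields
\begin{equation}\label{eq:persist}
\mathrm{Av}\,m_{X/P}(S)\ll m_X(S')+1/R.
\end{equation}
The implied constant is independent of $R$ and $\delta$; these affect only how large $X$ must be.

\emph{Step 3: Eisenstein series of small conductor have little mass.} Let $A$ be large, let $X^\delta\le U\le X^{1/A}$, and take the third pair $(S,S')$. Expand $\beta_{X,\ell}(\sigma,pn)$ by Mellin inversion. By Proposition~\ref{prop:P2}(3), Cauchy--Schwarz, and Lemma~\ref{lem:LS},
\[
\langle\bg^p_{X,S'},\bg_{Y,S}\rangle=\int_{S'\times\R}\lambda_\sigma(p)p^{i\xi}\,d\varpi(\sigma,\xi),\qquad\int(1+\xi^2)\,d|\varpi|\ll R^{O(1)}.
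\]
The complex measure $\varpi$ depends on $X$ and $P$, but not on $p$. Here $\lambda_\sigma(p)=\chi_1(p)p^{it}+\chi_2(p)p^{-it}$ with $|t|\le2U\le P^{8/(\epsilon A)}$. Apply Lemma~\ref{lem:PNTt} with the weight $w(u)u^{i\xi}$. Then \eqref{eq:master} gives, for a constant $c_3>0$,
\begin{equation}\label{eq:Eis}
\mathrm{Av}\,m_{X/P}(\kX_e(U))\ll\eta_0:=1/R+R^{O(1)}e^{-c_3A}.
\end{equation}

\emph{Step 4: the contradiction.} Let $A\ge1/\epsilon_1$, and suppose that $[U^{1/2},U^{2AR^3}]\subset\cX$ with $U$ sufficiently large. We descend through this interval in three stages.

Start at $X=U^{2AR^3}$, and apply \eqref{eq:contract} until $X$ lies in $[U^A,U^{2A}]$. This takes at least $3\log R$ steps. At the resulting scale, $m_X(\kX_c(U))\ll1/R$.

Next, add \eqref{eq:Eis} to the cuspidal case of \eqref{eq:persist}. We find a scale $Y\in[U^{A/2},U^{2A}]$ at which $m_Y(\kX(U))\ll\eta_0$.

Finally, apply the first case of \eqref{eq:persist} repeatedly, with $\delta=1/(4A)$. Each step halves the spectral cutoff, multiplies the logarithm of the scale by at most $1-\epsilon/4$, and loses a bounded factor. After $r=O(\log A)$ steps, we reach a scale $Y'\in[U^{3/4},U]$ with
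\[
m_{Y'}(\kX(2^{-r}U))\ll A^{c_4}\eta_0,
\]
where $c_4\ge1$ depends only on $\pi$ and $\pi'$.

For large $U$, we have $\cE_{Y'}\subset\kX(\sqrt U)\subset\kX(2^{-r}U)$. The left side is therefore $\|\ba_{Y'}\|^2+o(1)\gg1$. We conclude that
\[
1\ll A^{c_4}\big(1/R+R^{O(1)}e^{-c_3A}\big).
\]
This is false if $R=A^{2c_4}$ and $A$ is large enough in terms of $\pi$ and $\pi'$. Theorem~\ref{thm:rigid} follows, with $C_0=4AR^3$.

To prove Theorem~\ref{thm:main}, take $C=4C_0$. Suppose that $\cN(U)<U^{1/2}(\log U)^{-3}$ throughout $[T,T^C]$ for an unbounded set of $T$. Let $\cX$ be the union of the corresponding intervals $[T^2,T^{2C_0}]$. The hypothesis of Proposition~\ref{prop:P1} holds, and it is unaffected by the vertical translation made in Section~1. So $f$ is asymptotically modular along $\cX$, contrary to Theorem~\ref{thm:rigid}. \qed

\end{document}
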